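# Interactive buckling of I-section struts from plate theory: exact limiting paths and the number of cells

Claude

*Autonomous unpublished manuscript*

## Abstract

The interaction of global and local buckling in a compressed I-section strut is analysed with each flange outstand treated as a von Kármán plate and with no assumed mode shapes. For long struts with pinned or weakly restrained flange–web joints, and within an explicit range of amplitudes, matching energy bounds reduce the problem to a beam with a bilinear moment–curvature law. Its post-buckling path is found in closed form, and its ultimate load in the presence of an imperfection is bounded from both sides. The number of buckling cells in the plate solution is proved to be of order $1+c^{1/3}L/b$, where $L$ is the length, $b$ the flange width and $c$ the non-dimensional joint stiffness. It therefore stays bounded for a pinned joint. The multiplication of cells in earlier pinned-joint models is traced to their neglect of the transverse in-plane displacement.

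## 1. Introduction

A thin-walled strut can lose strength abruptly when Euler buckling and local plate buckling occur at similar loads. Bijlaard and Fisher [1] studied H-section columns with buckled component plates, and van der Neut [2] explained the instability using an idealized two-flange column. Later work addressed imperfections [3] and practical I-sections [4].

Wadee and Bai [5] formulated a variational model of an I-section strut whose flanges are pinned to the web. They took the global mode to be sinusoidal and the local displacements to be linear across each outstand, and they omitted the local transverse in-plane displacement. Numerical continuation gave a series of snap-backs, each adding a peak or trough to the flange, a response known as cellular buckling [6]. The approach has since been extended to semi-rigid joints [7], local imperfections [8], slenderness effects [9], stiffened plates [10] and hollow sections [11]. These studies combine assumed shapes with numerical solution, so they supply neither a formula for the path nor a bound on the effect of the assumptions. The second point matters because transverse extension is known to influence post-buckling computations [12].

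In the current work all three assumptions are removed. For long struts, the equilibria of the resulting plate problem are shown to approach a path given by elementary functions. Along that path the load tends to the fraction
$$r=\frac{153-80f}{288-80f}\tag{1}$$
of the Euler load, where $f$ is the proportion of the area that lies in the flanges. The error in the energy and the order of the number of cells are also determined. No earlier result of this kind for the I-section strut appears to be available.

Several ingredients are established ones. The twisted state of a hinged flange goes back to Stowell [13], and the bilinear column to van der Neut [2]. Lower bounds from stress fields are used in the theory of wrinkling [14, 15]. The cube-root balance is that of Müller's one-dimensional model of microstructure [16], and the arguments for counting transitions and finding local minimizers follow [17] and [18]. Narrow von Kármán strips have been reduced rigorously to one dimension in a different scaling [19]. The main new step is a proof that no two-dimensional deformation of a flange improves on twisting at leading order, up to an explicit finite amplitude.

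The model is formulated first and the reduced problem is then solved. The reduction is validated by proof against the plate problem, after which its limitations are discussed and conclusions are drawn.

## 2. Analytical model

Consider a simply supported strut of length $L$ and area $A$, with flanges of width $b$ and thickness $t$, so that $f=2bt/A<1$. The elastic constants are $E$, $G$ and $\nu\in[0,\frac12)$. As in [5], the web acts as a beam that shortens and bends about the weak axis, with second moment of area $I_w$. Each of the four outstands is joined to it by a hinge with rotational stiffness $c_\theta\ge0$ per unit length. The reference quantities are:
$$\sigma_l=G\Big(\frac{2t}{b}\Big)^2,\qquad \varepsilon_l=\frac{\sigma_l}{E},\qquad P_o=\frac{\pi^2Etb^3}{6L^2},\qquad p_o=\frac{P_o}{A\sigma_l},\qquad c=\frac{2c_\theta}{\sigma_ltb}.$$
Here $\sigma_l$ is the buckling stress of a long pinned outstand and $P_o$ is the Euler load of the flanges. The load is written as $P=pA\sigma_l$ and the end shortening as $e\varepsilon_lL$.

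Lengths are measured in units of $b/2$. Each outstand then occupies $0<x<1$, $0<z<\ell=2L/b$, with the joint at $x=0$. Put $\delta=1/\ell$ and $y=\delta z$. Dots and primes denote $\mathrm d/\mathrm dz$ and $\mathrm d/\mathrm dy$ respectively. The average along the strut is $\langle\cdot\rangle$, and $\|\cdot\|$ is the $L^2$ norm across an outstand.

The lateral offset of the web, in units of $2fb/(9p_o)$, is $Y=Y_0+X$. The stress-free imperfection is $Y_0=q_0\sin\pi y$ with $q_0\ge0$, and $X(y)\in H^2$ vanishes at both ends. Outstands $j=1,\dots,4$ are numbered so that those with even $j$ point away from positive $X$. Their axial and outward displacements $u_j,v_j\in H^1$ are in units of $\varepsilon_lb/2$, and their deflections $w_j\in H^2$ are in units of $\varepsilon_l^{1/2}b/2$.

In the same units as $u_j$ and $v_j$, the web has axial displacement $u_0(z)$, with $u_0(0)=0$, and lateral displacement $v_0=-4\ell^2X/(3\pi^2)$. The joint and the rigid end plates require:
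$$u_j=u_0-(-1)^jx\dot v_0,\qquad v_j=(-1)^jv_0,\qquad w_j=0\qquad\text{on }x=0\text{ and on }z=0,\ell.\tag{2}$$
The displacements are otherwise arbitrary. The index $j$ is omitted when a single outstand is discussed.

### 2.1. Total potential energy

The membrane strains are $\varepsilon_x=v_x+\frac12w_x^2$, $\varepsilon_z=u_z+\frac12w_z^2$ and $\gamma=u_x+v_z+w_xw_z$. In the present units the membrane and bending energy densities are:
$$Q=\frac{\varepsilon_x^2+\varepsilon_z^2+2\nu\varepsilon_x\varepsilon_z}{2(1-\nu^2)}+\frac{\gamma^2}{4(1+\nu)},\qquad B=\frac{|\nabla\nabla w|^2}{12}+\frac{\nu(w_{xx}+w_{zz})^2}{12(1-\nu)},$$
where $|\nabla\nabla w|^2=w_{xx}^2+2w_{xz}^2+w_{zz}^2$. The strain energy, divided by $AL\sigma_l\varepsilon_l$, is:
$$U=\Big\langle\frac{1-f}{2}\dot u_0^2+\frac{\iota\delta^2}{2}X''^2+\frac f4\sum_j\Big[\int_0^1(Q_j+B_j)\,\mathrm dx+\frac c2w_{j,x}(0,z)^2\Big]\Big\rangle,\tag{3}$$
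with $\iota\delta^2=64I_w/(9\pi^4Ab^2)$. The end shortening comprises compression of the web and the usual contribution from its lateral slope:
$$e=-\langle\dot u_0\rangle+\frac\lambda2\langle Y'^2-Y_0'^2\rangle,\qquad \lambda=\frac{k}{\pi^2p_o},\qquad k=\frac{16f}{27}.\tag{4}$$
The total potential energy is $U-pe$. The *plate problem* is to minimize $U$, globally or locally, at a prescribed $e>0$.

Long struts are described by letting $\delta\to0$ with $f,\nu,p_o,q_0,e$ and $\iota>0$ fixed. Fixing $p_o$ keeps the two buckling loads comparable. It also makes $t/b$ proportional to $\delta$, so $\iota$ is constant when the ratio of web to flange thickness is fixed. The letter $C$ denotes positive constants independent of $\delta$ and $c$.

### 2.2. Variational formulation

A reduced problem is now defined, and it is justified in Section 4. Put $\Delta=-\dot u_0$ and $\chi=-X''/\pi^2$. An outstand twisted at the rate $\pm\sqrt{2a_j}$ carries the compressive stress
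$$s_j=\Delta+\tfrac43(-1)^j\chi x-a_jx^2\tag{5}$$
and stores the energy $\frac12\|s_j\|^2+\frac13a_j$. Minimizing over $a_j\ge0$ gives $a_+$ for even $j$ and $a_-$ for odd $j$, where:
$$a_\pm=\tfrac53\max(\Delta\pm\chi-1,\,0).$$
The energy of the cross-section is then:
$$\Phi(\Delta,\chi)=\frac{\Delta^2}{2}+\frac{k\chi^2}{2}-\frac{f}{20}(a_+^2+a_-^2).\tag{6}$$
The force $p=\partial\Phi/\partial\Delta$ and the moment $m=k^{-1}\partial\Phi/\partial\chi$ are:
$$\begin{aligned}p&=\Delta-\frac f6(a_++a_-)=(1-f)\Delta+\frac f4\sum_j\int_0^1s_j\,\mathrm dx,\\ m&=\chi-\frac9{32}(a_+-a_-)=\frac9{16}\sum_j(-1)^j\int_0^1xs_j\,\mathrm dx.\end{aligned}\tag{7}$$

The function $\Phi$ is $C^1$ and piecewise quadratic, with $\Phi_{\Delta\Delta}\ge1-5f/9$. The quantity $\Phi_{\chi\chi}-\Phi_{\Delta\chi}^2/\Phi_{\Delta\Delta}$ equals $k$, $kr$ or $k/16$ according as neither side, one side or both sides have buckled. Hence $\Phi$ is uniformly convex, and $\Delta,\chi,a_\pm$ are Lipschitz functions of $(p,m)$. Since $\int_0^1x^2s_j\,\mathrm dx=\frac13$ whenever $a_j>0$, the complementary energy satisfies:
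$$\Phi^*(p,m)=p\Delta+km\chi-\Phi=\frac{1-f}{2}\Delta^2+\frac f8\sum_j\|s_j\|^2\le\Phi.\tag{8}$$

The *reduced problem* is to minimize $\langle\Phi\rangle$ subject to (4). Its minimum $U_0(e)$ is attained, because $\Phi$ is convex and coercive and (4) is weakly continuous in $(\Delta,\chi)\in L^2$. The minimizers are called *ground states*. A state is called *stable* if every other state with the same $e$, and with strains sufficiently close in the maximum norm, has greater energy.

Multiplying the strains by $\theta\in(0,1)$ multiplies the energy by at most $\theta$, so $U_0$ is strictly increasing. If $\chi$ changes sign, replacing it by $|\chi|$ preserves the energy and increases the shortening, since the Green's function of $-\mathrm d^2/\mathrm dy^2$ is positive. The curvature of a ground state therefore has one sign.

By the Lagrange multiplier rule, ground states and stable states have constant $p$ and $m=pY/p_o$. Their strains are thus Lipschitz in $y$, and:
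$$m''+\omega^2\big[\chi(p,m)+q_0\sin\pi y\big]=0,\qquad m(0)=m(1)=0,\qquad \omega=\pi\sqrt{p/p_o}.\tag{9}$$

A dual form, of the kind used in non-convex optimization [20], is needed later. For any $X\in H_0^1$ define:
$$D_X(p)=p\big(e+\tfrac\lambda2\langle X'^2\rangle\big)-\big\langle\Phi^*(p,\,pY/p_o)\big\rangle.\tag{10}$$
This function is strictly concave, vanishes at $p=0$ and has a maximizer $\hat p>0$. Let $(\hat\Delta,\hat\chi)$ be the strains belonging to $(\hat p,\hat pY/p_o)$, and let $\hat X$ be their deflection and $\hat e$ their shortening. Stationarity of $D_X$ reads $e+\frac\lambda2\langle X'^2\rangle=\langle\hat\Delta\rangle+\lambda\langle Y'\hat X'\rangle$, from which:
$$\max_pD_X=\langle\Phi(\hat\Delta,\hat\chi)\rangle,\qquad \hat e=e+\tfrac\lambda2\langle(\hat X'-X')^2\rangle.\tag{11}$$
Consequently $\max D_X\ge U_0(e)$, with equality only if $X$ belongs to a ground state. If $X$ belongs to an equilibrium state with shortening $e$, the construction returns that state and its load, which is therefore positive.

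## 3. Equilibrium paths in closed form

For $m\ge0$, inversion of (7) gives:
$$\chi=\begin{cases}m/r_0,&m\le m_1,\\ m_1/r_0+(m-m_1)/r,&m\ge m_1,\end{cases}\qquad (r_0,m_1)=\begin{cases}(1,\ 1-p),&p\le1,\\ \Big(\dfrac1{16},\ \dfrac{9(p-1)}{16(9-5f)}\Big),&p>1.\end{cases}\tag{12}$$
For $m>m_1$ only one side has buckled, and:
$$a_+=\frac{480(p+m-1)}{153-80f},\qquad \Delta=p+k(\chi-m).\tag{13}$$

Consider the perfect strut. A positive solution of (9) is concave, and it is symmetric about the midspan because the equation is autonomous. If $\max m\le m_1$, it is a sine wave with $p=r_0p_o$. If $m_1=0$, it is a sine wave with $p=1=rp_o$.

In every other case $m=m_1$ at a point $y_1\in(0,\frac12)$. Put $\psi_0=\omega y_1/\sqrt{r_0}$ and $\psi=\omega(\frac12-y_1)/\sqrt r$. Then:
$$m=m_1\frac{\sin(\omega y/\sqrt{r_0})}{\sin\psi_0}\quad(y\le y_1),\qquad \chi=\frac{m_1}{r_0}\,\frac{\cos[\omega(y-\frac12)/\sqrt r]}{\cos\psi}\quad(y_1\le y\le\tfrac12).$$
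Both angles lie in $(0,\pi/2)$, because $m$ is positive and increasing on this half of the strut. Continuity of $m'$ at $y_1$, together with the definitions of the angles, gives the entire path in terms of $\psi$:
$$\boxed{\begin{gathered}\cot\psi_0=\sqrt{r/r_0}\,\tan\psi,\qquad \frac{P}{P_o}=\frac4{\pi^2}\big(\sqrt r\,\psi+\sqrt{r_0}\,\psi_0\big)^2,\\ Y_{\max}=\frac{p_om_1}{p}\Big[1+\frac r{r_0}(\sec\psi-1)\Big].\end{gathered}}\tag{14}$$
Each choice of $r_0$ applies only where the resulting $p$ lies in the corresponding range of (12). Together with the straight state and mirror images, these solutions include every ground state.

The derivative of $\sqrt r\,\psi+\sqrt{r_0}\,\psi_0$ with respect to $\psi$ is
$$\sqrt r\,\Big[1-\frac{\sec^2\psi}{1+(r/r_0)\tan^2\psi}\Big],$$
which has the sign of $r-r_0$. Since $\frac14<r<1$, the load falls when $r_0=1$ and rises when $r_0=\frac1{16}$. In both cases $P\to rP_o$ as $\psi\to\pi/2$.

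### 3.1. Local buckling critical

When $p_o>1$, all four outstands of the straight strut buckle at $p=1$. Three responses follow from (14).

- If $p_o<1/r$, the interactive path leaves the straight state at $p=1$ and falls towards $rp_o$.
- If $p_o=1/r$, the path is neutral.
- If $p_o>1/r$, the path starts at $p=\max(1,p_o/16)$ and rises towards $rp_o$.

The example section of [5] has $b=96$ mm, $t=1.2$ mm, $A=513$ mm², $E=210$ kN/mm² and $\nu=0.3$. Hence $f=0.449$ and $r=0.464$. With $L=3.5$ m it has $p_o=1.16$, so its path falls.

### 3.2. Global buckling critical

When $p_o<1$, the strut deflects at the Euler load until $Y_{\max}=1-p_o$. It then follows (14) with $r_0=1$. The buckled zone spreads from the midspan and covers the fraction $\sqrt r\psi/(\sqrt r\psi+\psi_0)$ of the length. For the same section with $L=4$ m, $p_o=0.885$ and local buckling starts at a deflection of $1.24$ mm. At $\sec\psi=10$ the deflection is 55 mm and the load is $0.53P_o$.

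On any falling path, substitution of the solution and (13) into (4) gives:
$$e=p+\frac{km_1}{\omega}\Big\{2\sqrt r(1-r)(\tan\psi-\psi)+\frac{m_1}{2p}\Big[\frac{\psi_0}{\sin^2\psi_0}+\frac{r^{3/2}\psi}{\cos^2\psi}+\sqrt r(1-r)\tan\psi\Big]\Big\}.\tag{15}$$

*A state on a falling path is stable wherever $\mathrm de/\mathrm d\psi>0$.* To prove this, let a strain increment $h=(h_1,h_2)$ have deflection $X_h$, and put:
$$\Lambda(h)=\langle h_1\rangle+\lambda\langle Y'X_h'\rangle,\qquad H(h,h)=\langle h\cdot(\nabla\nabla\Phi)h\rangle-p\lambda\langle X_h'^2\rangle.$$
At fixed $e$, the relation $\Lambda(h)=-\frac\lambda2\langle X_h'^2\rangle$ holds. The energy change is therefore the mean excess of $\Phi$ over its tangent plane, minus $\frac12p\lambda\langle X_h'^2\rangle$.

Suppose that this change is non-positive for a sequence of non-zero increments tending uniformly to zero. Normalize them in $L^2$ and take a weak limit $h$. Uniform convexity gives $\langle X_h'^2\rangle>0$, so $h\ne0$, while $\Lambda(h)=0$. Outside any neighbourhood of $y_1$ and $1-y_1$, the excess is eventually exactly quadratic. Lower semicontinuity then gives $H(h,h)\le0$.

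Let $h^\psi$ be the tangent to the path. Differentiating the equilibrium condition gives $H(h^\psi,\cdot)=(\mathrm dp/\mathrm d\psi)\Lambda$, and $\Lambda(h^\psi)=\mathrm de/\mathrm d\psi>0$. Thus $H\le0$ on the plane spanned by $h$ and $h^\psi$. That plane contains a non-zero increment with $\langle h_2\sin\pi y\rangle=0$. For this increment $H\ge k[r-p/(4p_o)]\langle h_2^2\rangle$, which is positive if $h_2\ne0$. If $h_2=0$, then $H=\langle\Phi_{\Delta\Delta}h_1^2\rangle>0$. Either case is a contradiction.

### 3.3. Imperfect struts

For $q_0>0$ the initial response is $m=q_0p\sin(\pi y)/(p_o-p)$. Local buckling starts at the smaller root $p_S(q_0)$ of a Perry-type equation (compare [3]):
$$(1-p)(p_o-p)=q_0p.$$
Let $rp_o<1$, and let $p_U$ be the supremum of the loads at which (9) has a solution $m\ge0$. Multiplying (9) by $\sin\pi y$ and integrating gives:
$$\big\langle(p_om/p-\chi)\sin\pi y\big\rangle=q_0/2.$$
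This excludes $p\ge1$, where $\chi\ge m/r$. It also excludes $p\ge p_o$, since $\chi\ge m$. For the remaining loads above $rp_o$, the bracket is greatest at $m=m_1$, so that $(1-p)(p_o-p)\ge\pi q_0p/4$. Hence:
$$p_S(q_0)\le p_U\le\max\{rp_o,\ p_S(\pi q_0/4)\}.\tag{16}$$
When $p_o=1$, the loss of strength therefore lies between $0.886\sqrt{q_0}$ and $\sqrt{q_0}$ to leading order.

## 4. Validation and discussion

### 4.1. Comparison with the plate problem

A pair $(p,m)$ is called *moderate* if:
$$2\max(a_+,a_-)+5|\Delta-1|<25.\tag{17}$$
This range extends well beyond initial post-buckling. In the example of Section 3.2, Equation (13) gives $a_+<9.1$ and $|\Delta-1|<1$ along the whole path up to $\sec\psi=10$.

The rotation of an outstand is defined as $\varphi_j=3\int_0^1xw_j\,\mathrm dx$. Given $\tau>0$, let $N_j$ be the largest number of successive points at which $\dot\varphi_j$ is alternately at least $\tau$ and at most $-\tau$, starting with either sign. Then $N_j-1$ is the number of peaks and troughs, or cells, when ripples of slope below $\tau$ are ignored. The load of a plate state means its axial force averaged along the length.

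**Theorem.** *Fix $e>0$ and assume one of the following.*

*(i) A stable reduced state with shortening $e$ and energy $U_*$ is given, and it is moderate at every section.*

*(ii) With $U_*=U_0(e)$, every pair $(p,m)$ is moderate that satisfies, for some $\xi\ge0$,*
$$p\ge0,\qquad p(e+2\lambda\xi^2)\le2U_*,\qquad |m|\le p(q_0+\xi)/p_o.\tag{18}$$

*Let $\eta=\delta+c^{1/3}\to0$ along any sequence, with $c=0$ allowed. In case (i), the plate problem has local minimizers with the properties below for small $\eta$. In case (ii), every sequence of global minimizers has a subsequence with these properties, the reduced state being a ground state.*

*(a) The energy satisfies $-C\delta\le U-U_*\le C\eta$.*

*(b) The load, the deflection $X$ (in $H^1$) and $\frac12\dot\varphi_j^2$ (in the mean) converge to the values $p$, $X$ and $a_j$ of the reduced state.*

*(c) If $0<\tau^2<2\max_ya_j$, then $U-U_*\ge C^{-1}c^{1/3}-C\delta$ and*
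$$\boxed{\;C^{-1}\big(1+c^{1/3}L/b\big)\le N_j\le C\big(1+c^{1/3}L/b\big).\;}\tag{19}$$

Case (i) covers every moderate state of a falling path at which $\mathrm de/\mathrm d\psi>0$. Part (c) shows that the exponent $\frac13$ in (a) is sharp.

Condition (ii) can be checked by hand. For the perfect strut of Section 3.2, the trial state $\Delta=\frac34$, $\chi=q\sin\pi y$ has $e\ge0.75+0.075q^2$. Since $\max(\chi-\frac14,0)^2\ge\chi^2-\frac12\chi$, its energy is at most $0.282+0.020q+0.0354q^2<e/2$. The straight state covers $e\le\frac34$, so $U_0\le e/2$ throughout. Then (18) implies $p\le1$ and $m^2\le21ep(1-p)$. For $e\le1.5$ this gives $p+|m|<3.36$, whence $a_\pm<10$ and $|\Delta-1|\le1$. Thus (ii) holds at least up to $1.69$ times the critical shortening.

The theorem is proved in Sections 4.2–4.5.

### 4.2. Upper bound on the energy

Take $u_0$, $X$, $s$ and $a$ from the reduced state, so that (4) holds. Put $\alpha=2a/\sqrt{2a+\delta}$. Then $|\alpha^2-2a|\le\delta$ and $|\dot\alpha|\le C\delta^{1/2}$.

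Divide $(0,\ell)$ into $n=\lceil\eta\ell\rceil$ equal segments. On each segment $(z_-,z_+)$ set $\varphi(z_-)=0$ and:
$$\dot\varphi=\alpha\,\operatorname{sgn}(z_*-z)\min\{1,\ |z-z_*|,\ z-z_-,\ z_+-z\}.$$
By the intermediate value theorem, $z_*\in[z_-,z_+]$ can be chosen so that $\varphi(z_+)=0$. Thus $\varphi\in H^2$ and $|\varphi|\le C/\eta$. With $\zeta=\min(1,z,\ell-z)$, define:
$$w=x\varphi,\qquad u=u_0-(-1)^jx\dot v_0,\qquad v=(-1)^jv_0-\tfrac12x\varphi^2+\nu\zeta\int_0^xs\,\mathrm dx.\tag{20}$$
These fields satisfy (2), and their strains are:
$$\varepsilon_x=\nu\zeta s,\qquad \varepsilon_z=-s+x^2\big(\tfrac12\dot\varphi^2-a\big),\qquad \gamma=\nu\,\partial_z\Big(\zeta\int_0^xs\,\mathrm dx\Big).$$
The densities $Q$ and $B$ are bounded. Outside a set of length at most $4n+2$, they satisfy $Q=\frac12s^2+O(\delta)$ and $B=\frac13a+O(\delta)$. Therefore:
$$U\le U_*+C(\delta+n\delta+c/\eta^2)\le U_*+C\eta.\tag{21}$$

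### 4.3. Lower bound on the energy

Consider any plate state with shortening $e$ and $U\le C$. Equations (3) and (4) give $\langle X'^2\rangle+\delta^2\langle X''^2\rangle\le C$. Choose a constant $p$ and a function $m(y)$ that vanishes at both ends, such that $(p,m)$ is everywhere moderate and $\langle m'^2\rangle+\delta^2\langle m''^2\rangle\le C$. Since $m'$ has a zero, $m'^2\le2\langle m'^2\rangle^{1/2}\langle m''^2\rangle^{1/2}$. Hence $|\dot m|\le C\delta^{1/2}$.

**An equilibrated stress field.** Extend $m$ to an odd function of period $2\ell$ in $z$. In this subsection $\Delta$, $\chi$, $a_j$ and $s_j$ are the values belonging to $(p,m)$. A bar denotes convolution in $z$ with a smooth, even, non-negative kernel of unit mass and width $\delta^{1/2}$. Each of the barred quantities, say $\bar\mu$, satisfies:
$$|\dot{\bar\mu}|\le C\delta^{1/2},\qquad \langle\dot{\bar\mu}^2\rangle\le C\delta^2,\qquad \langle\ddot{\bar\mu}^2\rangle\le C\delta.\tag{22}$$
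For each outstand put:
$$F=\int_x^1(\xi-x)\bar s(\xi,z)\,\mathrm d\xi,\qquad \sigma=(\sigma_x,\sigma_z,\sigma_{xz})=(-F_{zz},\,-\bar s,\,F_{xz}).$$
This field is in equilibrium and leaves the edge $x=1$ free of traction. Let $\varepsilon^\sigma$ be its elastic strain. Then:
$$Q(\varepsilon)=\sigma\cdot\varepsilon-Q(\varepsilon^\sigma)+Q(\varepsilon-\varepsilon^\sigma).\tag{23}$$
The term $\frac12(1-f)\dot u_0^2$ is expanded in the same way about $\dot u_0=-\bar\Delta$, and the bending energy of the web is discarded.

In $Q(\varepsilon^\sigma)=\frac12(\sigma_x^2+\sigma_z^2)-\nu\sigma_x\sigma_z+(1+\nu)\sigma_{xz}^2$, every term except $\frac12\bar s^2$ has mean $O(\delta)$. This follows from (22), after one integration by parts in $z$ for the cross term. By Jensen's inequality over a period and (8), the complementary energies total at most $\langle\Phi^*(p,m)\rangle+C\delta$.

**The linear part of the strain.** Put $T_j=\int_0^1\bar s_j\,\mathrm dx$ and $M_j=\int_0^1x\bar s_j\,\mathrm dx$. By the divergence theorem and (2), the work of $\sigma$ on $(v_x,u_z,u_x+v_z)$ is:
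$$-\int_0^\ell\big[T_j\dot u_0+(-1)^j\dot M_j\dot v_0\big]\mathrm dz+(-1)^j\big[M_j\dot v_0\big]_0^\ell.$$
The end terms cancel on summation, because $\bar m$ vanishes at both ends. By (7), the total contribution to $U$, including the web, is $-p\langle\dot u_0\rangle+k\pi^{-2}\langle\bar m'X'\rangle$. The kernel is even and has width $\delta^{3/2}$ in $y$, so the cost of removing the bar is bounded by:
$$|\langle(\bar m-m)X''\rangle|\le C\delta^3\langle m''^2\rangle^{1/2}\langle X''^2\rangle^{1/2}\le C\delta.$$

**The nonlinear part of the strain.** The remaining work is:
$$\iint\big(-\tfrac12\bar sw_z^2-\tfrac12F_{zz}w_x^2+F_{xz}w_xw_z\big)=-\iint\big(\tfrac12\bar sw_z^2+F_zw_{xx}w_z\big).\tag{24}$$
The second term on the left has been integrated by parts in $z$, and the third in $x$. No boundary terms arise, since $w_x=0$ at the ends, $w_z=0$ at the joint and $F_z=0$ at the free edge. The rotation $w_x$, which can be large, has cancelled.

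It remains to show that bending outweighs $\frac12\bar sw_z^2$ for every $w$. Define:
$$S=1+(\bar\Delta-1)\big(1-\tfrac43x\big)+\bar a\,x\big(\tfrac45-x\big).$$
Then $S-\bar s=\frac43x\big[\frac35\bar a-(\bar\Delta+(-1)^j\bar\chi-1)\big]\ge0$ and $3\int_0^1x^2S\,\mathrm dx=1$. The bound $2\bar a+5|\bar\Delta-1|\le25$ survives averaging, and it gives $S\le6$.

Write $w=x\varphi+g$, so that $g(0,z)=0$ and $\int_0^1xg\,\mathrm dx=0$. Put $\Gamma=g(1,z)-3\int_0^1xSg\,\mathrm dx$. Direct expansion gives:
$$\|\nabla\nabla w\|^2-6\int_0^1Sw_z^2\,\mathrm dx=\frac{\ddot\varphi^2}{3}+\|\nabla\nabla g\|^2-6\int_0^1Sg_z^2\,\mathrm dx+4\dot\varphi\dot\Gamma+12\dot\varphi\int_0^1xS_zg\,\mathrm dx.\tag{25}$$
The last three terms are estimated in turn.

First, expand $g_z=\sum_{i\ge1}g_i\sqrt2\sin[(i-\frac12)\pi x]$. Orthogonality to $x$ gives $\sum(-1)^ig_i/(2i-1)^2=0$, so $g_1^2\le(\pi^4/96-1)\sum_{i\ge2}g_i^2$. Hence:
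$$\|g_{xz}\|^2\ge\frac{9\pi^2}{4}\cdot\frac{96}{\pi^4}\|g_z\|^2\ge21\|g_z\|^2.$$
It follows that $6\int_0^1Sg_z^2\,\mathrm dx\le\frac{12}{7}\|g_{xz}\|^2$, whereas $\|\nabla\nabla g\|^2$ contains $2\|g_{xz}\|^2$.

Secondly, $\Gamma$ vanishes at the ends, so $\langle\dot\varphi\dot\Gamma\rangle=-\langle\ddot\varphi\Gamma\rangle$. The polynomial
$$K=\frac{x-x^3}{2}+(\bar\Delta-1)\frac{x-3x^3+2x^4}{6}+\bar a\,\frac{x-4x^4+3x^5}{20}$$
satisfies $K_{xx}=-3xS$, $K(0)=K(1)=0$ and $K_x(1)=-1$. Therefore $\Gamma=\int_0^1Kg_{xx}\,\mathrm dx$. Moreover:
$$\|K\|\le\sqrt{\frac2{105}}+\frac{|\bar\Delta-1|}{6}\sqrt{\frac{19}{630}}+\frac{\bar a}{20}\sqrt{\frac{184}{3465}}\le0.1381+0.0058\big(5|\bar\Delta-1|+2\bar a\big)<0.284.$$
Since $12(0.284)^2<1$, the expression $\frac13\ddot\varphi^2+\|g_{xx}\|^2-4\ddot\varphi\Gamma$ is at least $C^{-1}(\ddot\varphi^2+\|g_{xx}\|^2)$.

Thirdly, $g$ vanishes at $x=0$ and at an interior point, so $\|g\|+|g_x(0,z)|\le C\|g_{xx}\|$. Also $|\dot\varphi|+\|w_z\|\le C\|w_{xz}\|$. By (22), the last terms of (24) and (25) are at most $C\delta^{1/2}\|w_{xz}\|\|g_{xx}\|$ at each section. They are absorbed by a small multiple of $\|g_{xx}\|^2$, at a mean cost of $C\delta\langle\|w_{xz}\|^2\rangle\le C\delta$.

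**The resulting inequality.** Recall that $B\ge|\nabla\nabla w|^2/12$, and note that $c\varphi^2\le2c\,w_x(0,z)^2+C\|g_{xx}\|^2$ for $c\le1$. The strain $\varepsilon^\sigma$ differs from $\bar\varepsilon=(\nu\bar s,-\bar s,0)$ by $O(\delta)$ in mean square. Collecting the estimates gives:
$$U\ge-p\langle\dot u_0\rangle+\frac k{\pi^2}\langle m'X'\rangle-\langle\Phi^*(p,m)\rangle+\frac{\mathcal R}{C}-C\delta,\tag{26}$$
where:
$$\mathcal R=\delta+\langle(\dot u_0+\bar\Delta)^2\rangle+\sum_j\big\langle\|\varepsilon_j-\bar\varepsilon_j\|^2+\ddot\varphi_j^2+\|\nabla\nabla g_j\|^2+c\varphi_j^2\big\rangle.\tag{27}$$
When $m=pY/p_o$, Equation (4) shows that the first three terms on the right of (26) sum to $D_X(p)$.

### 4.4. Convergence of the equilibrium states

Let $\mathcal X$ be a small closed $H_0^1$ ball around the given deflection in case (i), and the whole of $H_0^1$ in case (ii). For every $X\in\mathcal X$ there is a load $p$ such that $D_X(p)\ge U_*$ and $(p,pY/p_o)$ satisfies (17) with a uniform margin, as is now shown.

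In case (i), take $p=\hat p$. For a small ball, $(\hat\Delta,\hat\chi)$ is uniformly close to the given strains, which provides the margin. By (11), $\hat e\ge e$, and $\hat e$ is close to $e$. Under scaling of the strains, the shortening of the given state has derivative $e+\frac\lambda2\langle X'^2\rangle>0$. A factor $\theta\le1$ close to one therefore restores the shortening $e$ without raising the energy. Stability now gives $\max D_X\ge U_*$, with equality only at the centre of the ball.

In case (ii), take the smallest positive root of $D_X(p)=U_*$. There $\mathrm dD_X/\mathrm dp\ge0$, so (8) gives:
$$p\big(e+\tfrac\lambda2\langle X'^2\rangle\big)\ge\langle\Phi+\Phi^*\rangle\ge2\langle\Phi^*\rangle.$$
By (10), the left side is then at most $2U_*$. Since $\langle X'^2\rangle\ge4\max X^2$, the pair $(p,pY/p_o)$ satisfies (18) with $\xi=\max|X|$. The set (18) is compact, which provides the margin.

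Now minimize $U$ over plate states with shortening $e$ and $X\in\mathcal X$. A minimizer exists by the direct method: the energy bounds $w_j$ and $X$ in $H^2$ and $u_0$ in $H^1$, Korn's inequality bounds $u_j$ and $v_j$ in $H^1$, and the nonlinear terms are compact. Equations (21) and (26) give part (a), together with:
$$\mathcal R\le C(U-U_*+C\delta)\le C\eta.\tag{28}$$

Along a subsequence, $p\to p_\infty$, and $X\to X_\infty$ uniformly and weakly in $H^1$. Take a smooth $\tilde X\in H_0^1$ close to $X_\infty$. The margin allows (26) to be applied with $m=pY/p_o+X-\tilde X$. Comparison with (21) gives:
$$\limsup\,\langle(X'-\tilde X')X'\rangle\le C\max|X_\infty-\tilde X|.$$
Letting $\tilde X\to X_\infty$ in $H^1$ shows that the convergence of $X$ is strong.

Applying (26) at neighbouring loads now gives $D_{X_\infty}\le U_*$ near $p_\infty$, with equality at $p_\infty$. By concavity, $\max D_{X_\infty}=U_*$. Hence $(p_\infty,X_\infty)$ belongs to the given state in case (i), and to a ground state in case (ii). In case (i) the whole sequence converges, so $X$ is eventually interior to $\mathcal X$ and the plate state is a local minimizer. By (7) and (27), its load differs from $p$ by at most $C\mathcal R^{1/2}$. Also, $\bar a_j$ converges uniformly to the function $a_j$ of the limiting state.

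The twist is recovered from the compatibility equation, which holds in the sense of distributions:
$$\varepsilon_{z,xx}+\varepsilon_{x,zz}-\gamma_{,xz}=w_{xz}^2-w_{xx}w_{zz}.$$
Divide $(0,\ell)$ into intervals $I$ with lengths between 1 and 2, and put:
$$R_I=\int_I\big(\|\varepsilon-\bar\varepsilon\|^2+\ddot\varphi^2+\|\nabla\nabla g\|^2+\|\bar s_z\|^2+\dot{\bar a}^2\big)\mathrm dz.$$
Then $\sum_IR_I\le C\ell\mathcal R$. Test the equation with a fixed smooth bump $\Theta\ge0$ of unit mass, translated into $(0,1)\times I$. The left side is $2\iint\Theta\bar a+O(R_I^{1/2})$, and the right side is $\iint\Theta\dot\varphi^2+O(R_I^{1/2}\max_I|\dot\varphi|+R_I)$.

Both $\dot\varphi$ and $\bar a$ vary by $O(R_I^{1/2})$ on $I$. With $d=|\dot\varphi^2-2\bar a|$, it follows that $\max_Id\le C(1+\max_Id^{1/2})R_I^{1/2}+CR_I$, and hence $\max_Id\le C(R_I^{1/2}+R_I)$. Summation gives:
$$\langle d\rangle\le C\mathcal R^{1/2},\qquad \langle\min(1,d^2)\rangle\le C\mathcal R.\tag{29}$$
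This completes part (b).

### 4.5. The number of cells

Between two successive points counted by $N$, the twist $\dot\varphi$ takes every value in $[0,\tau]$. By (22), the total variation of $\bar a$ is bounded. Hence $\bar a$ varies by more than $\tau^2/16$ on at most $C$ of these intervals.

On each remaining interval, $d\ge\tau^2/8$ while $\dot\varphi$ crosses a fixed range of values. That range is $[0,\tau/2]$ if $2\bar a\ge\tau^2/2$ at the start of the interval, and $[\sqrt3\tau/2,\tau]$ otherwise. Each such interval therefore contributes at least $1/C$ to $\int|\ddot\varphi|\min(1,d)\,\mathrm dz$. By (27), (29) and the Cauchy–Schwarz inequality, this integral is at most $C\ell\mathcal R$. Since $\ell\mathcal R\ge1$:
$$N\le C\ell\mathcal R.\tag{30}$$

For the opposite bound, the hypothesis of (c) provides an interval $J$, of length at least $\ell/C$, on which $2\bar a\ge\tau^2+1/C$. By (29), the set $Z\subset J$ on which $|\dot\varphi|<\tau$ has length $o(\ell)$. In particular, $N\ge1$.

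Cut $J$ whenever $\dot\varphi$ first reaches the threshold opposite to the one last attained. This produces at most $N$ pieces, on each of which either $\dot\varphi>-\tau$ throughout or $\dot\varphi<\tau$ throughout. On a piece of the first kind, $\dot\varphi\ge\tau$ outside $Z$. If $|\varphi|\le\beta$ at two of its points $z_1<z_2$, then:
$$2\beta\ge\tau(z_2-z_1)-2\tau|Z\cap(z_1,z_2)|.$$
The same inequality holds on pieces of the second kind. The part of $J$ on which $|\varphi|\le\beta$ therefore has length at most $2\beta N/\tau+2|Z|$. With $\beta=\tau|J|/(8N)$, both $|\varphi|>\beta$ and $|\dot\varphi|\ge\tau$ hold on at least half of $J$. Hence:
$$\langle\varphi^2\rangle\ge\frac{\ell^2}{CN^2},\qquad \langle\varphi^2\dot\varphi^2\rangle\ge\frac{\ell^2}{CN^2}.\tag{31}$$

Since $c\langle\varphi^2\rangle\le\mathcal R\le C\eta$, the first inequality gives $N\ge c^{1/3}\ell/C$ when $c^{1/3}\ge\delta$. When $c^{1/3}<\delta$, the bound $N\ge1$ suffices. Together with (30), this proves (19). Finally, (30) and (31) imply $c\le C\mathcal R^3$, and (28) then gives the energy bound in (c). The proof is complete. ∎

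### 4.6. Comparison with the model of Wadee and Bai

In [5] the deflection is $w=x\varphi$, the displacement $u$ is linear in $x$, and $v$ is independent of $x$. The shear strain therefore has the form $\gamma_0(z)+x\varphi\dot\varphi$. Whatever the value of $\gamma_0$:
$$\int_0^1\frac{\gamma^2}{4(1+\nu)}\,\mathrm dx\ge\frac{\varphi^2\dot\varphi^2}{48(1+\nu)}.\tag{32}$$
The right side is the energy of a joint spring with $c=\dot\varphi^2/[24(1+\nu)]$, although the joint is nominally pinned. In plate theory this energy is avoided, because the term $-\frac12x\varphi^2$ in (20) cancels $x\varphi\dot\varphi$ exactly. That term is the inward movement of a rotating outstand.

The derivation of (31) uses only the fact that $|\dot\varphi|\ge\tau$ on all but a vanishing fraction of $J$. Under the kinematics of [5], any such profile with bounded energy must therefore have $N\ge\ell/C$. For the same pinned strut, the plate solution has $N\le C$. The growth in the number of cells is thus forced by the kinematic constraint, and it is absent from the plate states described by the theorem. For these states it requires a joint stiffness $c\gg(b/L)^3$, and the mean cell length is then of order $bc^{-1/3}$.

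Three other findings of [5] are confirmed: the load falls after the modes interact, the buckled zone spreads towards the supports, and the less compressed outstands are unbuckled on the falling path.

### 4.7. Limitations and future model enhancements

The theorem is asymptotic, and its constants $C$ have not been evaluated. It concerns minimizers and does not exclude equilibria of higher energy with more cells. The limit $rP_o$ and the bounds (16) belong to the reduced problem, whose states are matched to plate states only under the hypotheses of the theorem. Beyond (17), short wrinkles may intervene, as they do in twisted ribbons [15].

The physical rotation of an outstand is $\varepsilon_l^{1/2}\varphi$, with $\varepsilon_l^{1/2}$ proportional to $\delta$. When $c^{1/3}\gg\delta$, Equation (28) shows that its root mean square is $O(1/N)$, which is consistent with von Kármán theory. For an exactly pinned joint it does not tend to zero, by (31). A quantitative physical prediction well into the post-buckling range would then require finite rotations.

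Practical webs often provide substantial rotational restraint, which raises the local buckling load and selects a wavelength comparable with $b$. The many waves seen in the tests discussed in [5] therefore do not conflict with (19), and no improved fit to those tests is claimed. Stiff joints, local imperfections and plasticity remain to be treated.

## 5. Concluding remarks

Interactive buckling of an I-section strut with pinned or weakly restrained flanges has been analysed from plate theory without assumed mode shapes. The limiting post-buckling path of the perfect strut is given in closed form by (14) and (15), and the ultimate load of the imperfect reduced model is bracketed by (16). Within an explicit amplitude range, stable reduced states are limits of plate equilibria, with an energy error of order at most $b/L+c^{1/3}$. The number of cells is of order $1+c^{1/3}L/b$. The loss of load therefore does not depend on the formation of many cells, which requires rotational restraint at the joint or a kinematic assumption with the same effect.
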